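# Determination of a Local Perturbation in Inhomogeneous Periodic Layers from a Single Scattering Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how few measurements identify a local perturbation of an inhomogeneous periodic layer in $\mathbb R^d$, $d=2,3$. One plane wave illuminates the layer, and the scattered amplitude is recorded in one direction on an arbitrarily short interval of wave numbers. We prove that, for almost every pair of directions, this single scalar function determines any bounded passive perturbation located in one period cell, even a frequency dependent one. The layer has to satisfy a condition which, for a real refractive index, just says that the cell is primitive. No smoothness, smallness or sign of the contrast is needed, and the layer may be lossless and carry guided waves. For real, frequency independent perturbations, the modulus of the amplitude at all wave numbers also suffices. Finally, the near field of one plane wave on a small patch and a short frequency interval determines both an unknown non-stratified layer and a frequency independent perturbation with arbitrary compact support. The proofs continue the data analytically around the Wood anomalies of the layer.

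## 1 Introduction

Gratings and other periodic microstructures are often inspected with a fixed instrument that has one direction of illumination, one detector and a tunable wavelength. The known uniqueness theorems for defects in such structures need far more data. Konschin and Lechleiter [KL19] treat an absorbing periodic layer above a sound-soft plane and let the source run through all $L^2$ functions on a period cell. They determine the perturbation from interior values of the fields or, for $d=3$ and $C^2$ coefficients, from traces on a whole plane. For locally perturbed Dirichlet curves, Hu and Kirsch [HK24] use infinitely many incident waves, or finitely many under a priori bounds on the defect. The sampling method of [CHN19] uses all incident waves of one Floquet–Bloch mode.

For purely periodic media, [ERY08] proves uniqueness from all propagating modes at all frequencies. The papers [GHZ18] and [CH26] treat refractive indices that depend on two variables, the former with a fixed incident direction. In a homogeneous background, Rakesh and Salo [RS20] determine a smooth potential from two opposite incident waves, observed in all directions at all frequencies.

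We work in the geometry of [KL19] and consider
$$\Delta u+k^2(n_p+q)u=0\ \text{ in }\mathbb R^d_+=\{x_d>0\},\qquad u=0\ \text{ on }\{x_d=0\},$$
where $n_p$ is periodic and $q$ has compact support. Our main result, Theorem 9, states that the scattering amplitude $A_q(k)$ for **one** incident and **one** observation direction, known on **any** interval of wave numbers, determines every bounded passive $q$ supported in one period cell. The excluded pairs of directions form a null set that depends only on the layer. Since $q$ may depend on $k$, a function of one variable determines a function of $d+1$ variables.

We prove two further results for frequency independent $q$. By Theorem 11, the intensity $|A_q(k)|^2$, $k>0$, determines a real $q$ in one cell. Theorem 12 solves the fixed angle problem for every non-stratified layer and almost every incident direction: near field data on a patch and a frequency interval determine both $n_p$ and $q$, whatever the size of the support of $q$.

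The usual count of variables does not apply because the amplitude lives on a Riemann surface with infinitely many sheets. At a Wood anomaly, one Rayleigh order of the background field becomes grazing and produces a square root branch point. Continuation around this point adds a multiple of a new background solution, in which that order is incoming. The scattering operator of the defect is built from the full Green's function, and for almost every direction it does not branch there. Each anomaly therefore supplies the response to a new illumination or, by reciprocity, a new receiver.

Several ingredients have earlier sources. The square root behaviour at Wood anomalies is established in [Kir93] and [KL19]. Continuation in the wave number is used in [ERY08] to pass from propagating modes to complete data. Linearization at low frequency goes back to Lavrent'ev [Lav64]. Our treatment of lossless layers adapts the deformation of the Brillouin zone of Gérard [Ger90] and the stratification argument of Gérard and Nier [GN98]; see [KL18] for limiting absorption in the plane. Our results concern uniqueness only. We prove no stability estimate, and homogeneous or stratified backgrounds are not covered.

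Section 2 treats the direct problem. It describes the branching of the quasi-periodic fields in Section 2.2 and continues the Green's function in Section 2.3. Section 3 contains the three uniqueness theorems.

## 2 Direct Scattering Problem

We define the fields for complex wave numbers first and then continue them to the real axis.

### 2.1 Formulation of the problem

Write $x=(x',x_d)$, fix $0<R_0<R$, and set
$$\Omega^R=\mathbb R^{d-1}\times(0,R),\qquad \Omega^R_0=(-\pi,\pi)^{d-1}\times(0,R),\qquad \Gamma^R=\mathbb R^{d-1}\times\{R\},$$
$$Q=\{k\in\mathbb C:\operatorname{Re}k>0,\ \operatorname{Im}k>0\},\qquad \langle g,h\rangle=\int gh\,dx .$$
Dot products and the pairing $\langle\cdot,\cdot\rangle$ are bilinear. A *box* is a set $B=(-a,a)^{d-1}\times(0,R)$.

**Assumption 1.** The *layer* $n_p\in L^\infty(\mathbb R^d_+)$ is $2\pi$-periodic in $x_1,\dots,x_{d-1}$ and equals $1$ for $x_d>R_0$. Moreover, $\operatorname{ess\,inf}\operatorname{Re}n_p>0$ and $\operatorname{Im}n_p\ge0$.

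Expand $n_p-1=\sum_{m\in\mathbb Z^{d-1}}p_m(x_d)e^{\mathrm im\cdot x'}$ and let $\Sigma_p=\{m\neq0:p_m\neq0\}$. Let $\Lambda_p$ be the set of finite sums of elements of $\Sigma_p$, including $0$. The layer is *stratified* if $\Sigma_p=\emptyset$ and *fully periodic* if $\Lambda_p=\mathbb Z^{d-1}$. If $\Sigma_p=-\Sigma_p$, as for every real layer, then being fully periodic means that $2\pi\mathbb Z^{d-1}$ is the exact group of horizontal periods.

**Assumption 2.** The *defect* $q=q(k)$ is a holomorphic $L^\infty(\mathbb R^d_+)$-valued function on a connected open set containing $Q\cup(0,\infty)$. Its values are supported in a fixed compact subset of $\mathbb R^{d-1}\times[0,R_0]$, and
$$\operatorname{ess\,inf}\operatorname{Im}\big(k(n_p+q(k))\big)>0\qquad\text{for every }k\in Q.$$

The last condition expresses passivity. A defect is *nondispersive* if it does not depend on $k$. In that case passivity holds whenever $\operatorname{ess\,inf}\operatorname{Re}(n_p+q)>0$ and $\operatorname{Im}(n_p+q)\geq0$. Damped Drude or Lorentz terms may be added.

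For $k\in Q$ and $n=n_p$ or $n=n_p+q(k)$, we have
$$-\operatorname{Im}\Big(\frac1k\int|\nabla w|^2-k^2n|w|^2\Big)=\frac{\operatorname{Im}k}{|k|^2}\int|\nabla w|^2+\int\operatorname{Im}(kn)|w|^2. \tag{1}$$
Thus the Dirichlet problem for $\Delta+k^2n$ is uniquely solvable on every domain. In particular,
$$G(k)=(-\Delta-k^2n_p)^{-1}:L^2(\mathbb R^d_+)\to H^1_0(\mathbb R^d_+)$$
is holomorphic on $Q$ and symmetric with respect to $\langle\cdot,\cdot\rangle$.

**Theorem 1.** *There is a countable closed set $E\subset(0,\infty)$, depending only on $n_p$, with the following property. For every box $B$, the map $k\mapsto G(k)\in\mathcal L(L^2(B),H^1(B))$ extends holomorphically from $Q$ to a neighborhood of each point of $(0,\infty)\setminus E$.*

The proof is given in Section 2.3, after a study of the cell problems.

### 2.2 Quasi-periodic inhomogeneous layer scattering

Let $C$ be the periodic cell $(\mathbb R/2\pi\mathbb Z)^{d-1}\times(0,R)$, with Lebesgue measure divided by $(2\pi)^{d-1}$. Let $X=\{u\in H^1(C):u|_{x_d=0}=0\}$, and write $u(x',R)=\sum_ju_je^{\mathrm ij\cdot x'}$. For $\alpha\in\mathbb C^{d-1}$, identified with $(\alpha,0)$, for $k\in\mathbb C$ and a sequence $\beta=(\beta_j)_{j\in\mathbb Z^{d-1}}$, put
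$$a(u,w)=\int_C\Big[(\nabla+\mathrm i\alpha)u\cdot(\nabla-\mathrm i\alpha)\bar w-k^2n_pu\bar w\Big]-\mathrm i\sum_j\beta_ju_j\overline{w_j}. \tag{2}$$
This form defines an operator $L$ from $X$ to its antidual. We only use sequences for which $\beta_j-\mathrm i|j|$ is bounded. Then $L$ is a compact perturbation of the coercive operator with $\alpha=0$, $k=0$, $\beta_j=\mathrm i|j|$, so it is Fredholm of index zero. It depends holomorphically on $\alpha$, $k$ and $(\beta_j-\mathrm i|j|)\in\ell^\infty$.

The Rayleigh radiation condition corresponds to
$$\beta_j(\alpha,k)=\sqrt{k^2-(\alpha+j)\cdot(\alpha+j)}, \tag{3}$$
where the root is positive on $(0,\infty)$ and cut along $-\mathrm i[0,\infty)$. We write $L(\alpha,k)$ for this choice.

Let $e_j$ be the functional $w\mapsto\overline{w_j}$. When $L$ is invertible, define the response coefficients
$$r_{lj}=(L^{-1}e_j)_l .$$
We also need the function
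$$s(\zeta,t)=\frac{\sinh(t\sqrt{\zeta\cdot\zeta})}{\sqrt{\zeta\cdot\zeta}},$$
which is entire and even in $\zeta\in\mathbb C^{d-1}$.

**Lemma 2.** *Let $\beta_0=b$ be a free parameter and let $\beta_j$ be given by (3) for $j\ne0$. Near $(\alpha,b,k)=0$, the inverse $L^{-1}$ exists and is holomorphic. Moreover,*
$$r_{lj}=r^0_{lj}+k^2\rho_{lj},$$
*where $r^0$ is the diagonal matrix belonging to $n_p=1$ and $\rho_{lj}$ is holomorphic. For small real $\alpha$, $b=\mathrm i|\alpha|$ and $k=0$,*
$$L^{-1}e_j=e^{-|\alpha+j|R}\,e^{\mathrm ij\cdot x'}s(\alpha+j,x_d), \tag{4}$$
$$\rho_{lj}=e^{-(|\alpha+j|+|\alpha+l|)R}\int_0^Rp_{l-j}(t)\,s(\alpha+j,t)\,s(\alpha+l,t)\,dt. \tag{5}$$

*Proof.* The operator is coercive at the origin, and (4) is checked by substitution. If $L_0$ belongs to $n_p=1$, then
$$L^{-1}=L_0^{-1}+k^2L_0^{-1}(n_p-1)L^{-1}.$$
At the parameters in (4), $L=L_0$ is Hermitian. Hence $(L_0^{-1}g)_l=\int_Cg\,\overline{L_0^{-1}e_l}$, which gives (5). ∎

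Now let $\theta\in S_+=\{\theta\in\mathbb R^d:|\theta|=1,\ \theta_d>0\}$ and consider the incident wave $e^{\mathrm ik(\theta'\cdot x'-\theta_dx_d)}$. Here $\alpha=k\theta'$ and $\beta_0=k\theta_d$. For $j\ne0$ we take
$$\beta_j=\theta_d\sqrt{k-\kappa_j}\sqrt{k+\kappa_{-j}},\qquad \kappa_j(\theta)=\frac{\theta'\cdot j+\sqrt{(\theta'\cdot j)^2+\theta_d^2|j|^2}}{\theta_d^2}.$$
This is holomorphic on $Q$ and agrees with (3) for $k>0$ and near $k=0$. The numbers $\kappa_j(\theta)$ are the *Wood anomalies*. They solve $|k\theta'+j|=k$, so $\kappa_j\ge|j|/2$.

Denote the resulting operator by $L_\theta(k)$ and set
$$\Phi_j(k)=e^{\mathrm ik\theta'\cdot x'}L_\theta(k)^{-1}e_j .$$
These functions solve the unperturbed equation in $\Omega^R$. The total field of the unperturbed layer is
$$U_\theta=-2\mathrm ik\theta_de^{-\mathrm ik\theta_dR}\,\Phi_0.$$
By Lemma 2, $\Phi_j$ is holomorphic near $k=0$, and
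$$\Phi_j(0)=e^{-|j|R}\varphi_j,\qquad \varphi_j(x)=e^{\mathrm ij\cdot x'}s(j,x_d). \tag{6}$$
By the analytic Fredholm theorem, $\Phi_j$ is meromorphic on $Q$ and across the positive axis away from the anomalies.

**Lemma 3.** *Suppose that the $\kappa_l(\theta)$ are pairwise distinct. Near $\kappa_l$, the function $\Phi_j$ is meromorphic in $z=\sqrt{k-\kappa_l}$. Continuation from $Q$ once around $\kappa_l$ turns it into*
$$\Phi_j-\frac{2\mathrm i\beta_l\,r_{lj}}{1+2\mathrm i\beta_l\,r_{ll}}\,\Phi_l. \tag{7}$$
*The denominator does not vanish identically.*

*Proof.* Near $\kappa_l$, the coefficient $\beta_l$ is an odd holomorphic function of $z$, and all other parameters are holomorphic in $k$. So the analytic Fredholm theorem applies in the variable $z$. Replacing $z$ by $-z$ changes $L_\theta u$ into $L_\theta u+2\mathrm i\beta_lu_le_l$. Inverting this rank one perturbation gives (7). By (6), the denominator equals $e^{-2|l|R}$ at $k=0$. ∎

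### 2.3 Locally perturbed periodic inhomogeneous layer scattering

For $k\in Q$ and real $\alpha$, the operator $L(\alpha,k)$ is invertible, by (1) on the semi-infinite cell. For $g\in L^2(B)$, the Bloch–Floquet transform gives
$$G(k)g=\int_{\mathbb R^{d-1}/\mathbb Z^{d-1}}e^{\mathrm i\alpha\cdot x'}L(\alpha,k)^{-1}g_\alpha\,d\alpha, \tag{8}$$
where $g_\alpha$ is the periodization of $e^{-\mathrm i\alpha\cdot x'}g$. The integrand is $\mathbb Z^{d-1}$-periodic in $\alpha$. It is holomorphic in $(\alpha,k)$ wherever no $\beta_j^2$ lies on the cut and $L(\alpha,k)$ is invertible. We prove Theorem 1 by deforming the torus in (8), which takes two lemmas.

For real $\alpha$ and $k>0$, call $j$ *propagating*, *grazing* or *evanescent* according as $|\alpha+j|$ is less than, equal to or greater than $k$. Taking the imaginary part of (2), we see that every $u\in\ker L(\alpha,k)$ satisfies
$$(\operatorname{Im}n_p)u=0,\qquad u_j=0\ \text{ for propagating }j. \tag{9}$$
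Let $N(\alpha,k)$ consist of those $u\in\ker L(\alpha,k)$ for which also $u_j=0$ for grazing $j$. For $v\in\mathbb R^{d-1}$, define the flux and the mass by
$$J_v(u)=\int_Cv\cdot\big(\alpha|u|^2+\operatorname{Im}(\bar u\nabla_{x'}u)\big)+\sum_{j\text{ evanescent}}\frac{v\cdot(\alpha+j)}{2|\beta_j|}|u_j|^2,$$
$$P(u)=\int_C\operatorname{Re}n_p\,|u|^2+\sum_{j\text{ evanescent}}\frac{|u_j|^2}{2|\beta_j|}.$$
We call $v$ *outgoing* at $(\alpha,k)$ if $v\cdot(\alpha+j)>0$ for all grazing $j$ and $J_v>0$ on $N(\alpha,k)\setminus\{0\}$. The outgoing vectors form a convex set, which is unchanged by integer shifts of $\alpha$.

**Lemma 4.** *For all $k_0>0$ outside a countable set, there is a smooth $\mathbb Z^{d-1}$-periodic vector field $v$ such that $v(\alpha)$ is outgoing at $(\alpha,k_0)$ for every real $\alpha$.*

*Proof.* For a finite set $S$ and an integer $h\ge0$, let $Z_{S,h}$ be the set of $(\alpha,k)$ with grazing set $S$ and $\dim N(\alpha,k)=h$. Near one of its points, replace $\beta_j$ by $0$ for $j\in S$. Then $u\mapsto(Lu,(u_j)_{j\in S})$ is a real analytic Fredholm family. Lyapunov–Schmidt reduction describes its kernel by an analytic matrix with $h$ columns that vanishes at the chosen point. Locally, $Z_{S,h}$ is therefore the analytic set on which this matrix vanishes and $|\alpha+j|^2=k^2$ for $j\in S$. On this set, $N$ has a basis that depends analytically on the point.

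A locally analytic set is a countable union of connected analytic submanifolds [BM88]. The function $k$ has only countably many critical values on each of them, because its critical set is again such a union. We exclude all these values.

For any remaining $k_0$ and any $\alpha_0$, there is an analytic curve $t\mapsto(\alpha(t),k_0+t)$ in some $Z_{S,h}$ with $\alpha(0)=\alpha_0$. Put $v=\dot\alpha(0)$. Differentiation gives $v\cdot(\alpha_0+j)=k_0>0$ for $j\in S$.

Given $0\ne u\in N(\alpha_0,k_0)$, choose a smooth curve $u(t)\in N(\alpha(t),k_0+t)$ with $u(0)=u$. Let $a_t$ be the form (2) along the curve. By (9), $a_0(w,u)=\overline{a_0(u,w)}=0$ for all $w$. Differentiating $a_t(u(t),u)=0$ therefore gives
$$0=\dot a_0(u,u)=2J_v(u)-2k_0P(u).$$
So $v$ is outgoing at $(\alpha_0,k_0)$.

This $v$ remains outgoing for nearby $\alpha$. The condition on the grazing orders clearly persists. Suppose that $\alpha_\nu\to\alpha_0$ and that unit vectors $u^\nu\in N(\alpha_\nu,k_0)$ satisfy $J_v(u^\nu)\le0$. By the Fredholm property, a subsequence converges in $X$ to some $0\neq u\in\ker L(\alpha_0,k_0)$. For $j\in S$, either $u_j^\nu=0$, or $|u^\nu_j|^2$ occurs in $J_v(u^\nu)$ with a coefficient tending to $+\infty$. The remaining part of $J_v(u^\nu)$ converges to $J_v(u)$. Hence $u\in N(\alpha_0,k_0)$ and $J_v(u)\le0$, a contradiction. A partition of unity on the torus now gives the vector field. ∎

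**Lemma 5.** *For such $k_0$ and $v$, there is $\varepsilon_0>0$ with the following property. If $\alpha$ is real and*
$$0\le\varepsilon\le\varepsilon_0,\qquad |k-k_0|\le\varepsilon_0,\qquad \operatorname{Im}k\ge0,\qquad \varepsilon+\operatorname{Im}k>0,$$
*then at $(\alpha-\mathrm i\varepsilon v(\alpha),k)$ no $\beta_j^2$ lies on the cut and $L$ is invertible.*

*Proof.* Otherwise the claim fails along a sequence with $\alpha\to\alpha_0$, $k\to k_0$ and $\varepsilon\to0$. We suppress the index, put $\tau=\operatorname{Im}k$ and $v=v(\alpha)$, and classify the orders with respect to $(\alpha_0,k_0)$. We have
$$\operatorname{Im}\beta_j^2=2\big(\tau\operatorname{Re}k+\varepsilon\,v\cdot(\alpha+j)\big).$$
For grazing $j$, this is eventually at least $c(\varepsilon+\tau)$ with $c>0$. For the other orders, $\operatorname{Re}\beta_j^2$ stays away from zero. So the cut is avoided, and there must be unit vectors $u$ in the kernels. A subsequence converges in $X$ to some $0\ne u^0\in\ker L(\alpha_0,k_0)$.

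The imaginary part of $a(u,u)=0$ reads
$$0=2\varepsilon\int_Cv\cdot\big(\alpha|u|^2+\operatorname{Im}(\bar u\nabla_{x'}u)\big)+\int_C\operatorname{Im}(k^2n_p)|u|^2+\sum_j\operatorname{Re}\beta_j\,|u_j|^2 .$$
Here $\operatorname{Im}(k^2n_p)\ge2\tau\operatorname{Re}k\operatorname{Re}n_p$, and the propagating terms are nonnegative. For all other orders, $\operatorname{Im}\beta_j>0$ and
$$\operatorname{Re}\beta_j=\frac{\tau\operatorname{Re}k+\varepsilon\,v\cdot(\alpha+j)}{\operatorname{Im}\beta_j}.$$
Divide by $\varepsilon+\tau$ and pass to a subsequence with $\varepsilon/(\varepsilon+\tau)\to t\in[0,1]$. The coefficients of the grazing terms tend to $+\infty$, while those of the evanescent terms converge and are bounded uniformly in $j$. It follows that $u^0\in N(\alpha_0,k_0)$ and
$$tJ_{v(\alpha_0)}(u^0)+(1-t)k_0P(u^0)\le0 .$$
This is impossible, because the flux and the mass are both positive. ∎

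*Proof of Theorem 1.* Let $k_0$ be as in Lemma 4 and let $k\in Q$ be close to $k_0$. By Lemma 5 and Stokes' theorem, the torus in (8) can be moved to $\{\alpha-\mathrm i\varepsilon_0v(\alpha)\}$. By Lemma 5 and compactness, the new integral is holomorphic in a disc around $k_0$ that does not depend on $B$. The points having such a disc form an open set, and we let $E$ be its complement. ∎

Let $q$ be a defect and let $B$ be a box whose closure contains its support. On $L^2(B)$ define
$$M_q(k)=(I-k^2qG(k))^{-1}q .$$
The operator $qG(k)$ is compact, and (1) shows that the inverse exists for $k\in Q$. Thus $M_q$ is symmetric and holomorphic on $Q$. By Theorem 1 and the analytic Fredholm theorem, it is meromorphic near each point of $(0,\infty)\setminus E$.

The total field and the field scattered by the defect are
$$u=U_\theta+u^s,\qquad u^s=k^2G(k)M_q(k)U_\theta .$$
For all $k>0$ outside a countable set, they are defined as limits from $Q$, that is, by limiting absorption. Equalities of data at real wave numbers are understood outside a countable set.

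For an observation direction $\omega\in S_+$, put $\eta=(-\omega',\omega_d)$. The *scattering amplitude* is
$$A_q(k)=k^2\langle M_q(k)U_\theta,U_\eta\rangle=k^2\int q\,u\,U_\eta\,dx . \tag{10}$$
This is the usual expression, obtained from Green's formula, for the strength of the wave $e^{\mathrm ik\omega\cdot x}$ in the angular spectrum of $u^s$. Up to a known factor, it is the far field pattern in the direction $\omega$.

Finally, we record the behaviour at low frequency. On $\Omega^R$, the equation defining $G(k)$ has a variational formulation with Dirichlet-to-Neumann symbol $\mathrm i\sqrt{k^2-|\xi|^2}$. For $k\in Q$,
$$\big|\sqrt{k^2-|\xi|^2}-\mathrm i|\xi|\big|\le|k|,$$
so the form converges in norm as $k\to0$. Its limit is Hermitian, and coercive by Poincaré's inequality. Therefore $G(k)\to G(0)$ in $\mathcal L(L^2(B),H^1(B))$, where $G(0)$ is positive definite. The convergence also holds along $(0,\infty)\setminus E$, since the values there are limits from $Q$. The Fourier transform in $x'$ gives
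$$\widehat{G(0)g}(\xi,R)=e^{-|\xi|R}\int_0^R\hat g(\xi,t)s(\xi,t)\,dt. \tag{11}$$
For a nondispersive defect, we obtain
$$M_q(k)=q+k^2qG(k)q+O(k^4). \tag{12}$$

## 3 The Inverse Problem

We first specify the directions for which the Wood anomalies can be used, and then prove the uniqueness theorems.

A direction $\theta\in S_+$ is *admissible* for the layer if:

1. the anomalies $\kappa_j(\theta)$, $j\ne0$, are pairwise distinct and do not belong to $E$;
2. for all $j\in\mathbb Z^{d-1}$ and $m\in\Sigma_p$, the coefficient $r_{j+m,j}$ of $L_\theta(k)^{-1}$ does not vanish identically in $k$.

A pair $(\theta,\eta)$ is *admissible* if both directions are admissible and have no anomaly in common. These conditions do not involve the defect. We write $\Psi_j$ for the functions $\Phi_j$ belonging to $\eta$.

### 3.1 Continuation around the Wood anomalies

The following Müntz type lemma is used repeatedly.

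**Lemma 6.** *Let $g\in L^1(0,R)$ and $m,\xi\in\mathbb R^{d-1}$ with $m\ne0$. If*
$$\int_0^Rg(t)\,s(\nu m,t)\,s(\nu m+\xi,t)\,dt=0\qquad\text{for all }\nu\in\mathbb N,$$
*then $g=0$.*

*Proof.* Put $e=m/|m|$ and consider the entire function
$$F(z)=\int_0^R g(t)\,s(ze,t)\,s(ze+\xi,t)\,dt.$$
For large $|z|$, we can write $(ze+\xi)\cdot(ze+\xi)=\lambda(z)^2$ with $\lambda$ holomorphic and $\lambda(z)=z+O(1)$. Hence $e^{-2Rz}F(z)$ is bounded for $\operatorname{Re}z\ge0$. Its zeros $\nu|m|$ violate the Blaschke condition, so $F=0$.

Let $H(w)=\int_0^R g(t)\cosh(wt)\,dt$. For large $|z|$,
$$H(z+\lambda(z))-H(z-\lambda(z))=2z\lambda(z)F(z)=0 .$$
The function $z-\lambda(z)$ is bounded, whereas the values of $z+\lambda(z)$ cover a neighborhood of infinity. So $H$ is bounded and therefore constant. The Riemann–Lebesgue lemma gives $H=0$, and hence $g=0$. ∎

**Lemma 7.** *For every layer, almost every direction and almost every pair of directions is admissible.*

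*Proof.* The functions $\kappa_j$ are real analytic on $S_+$, and $\kappa_j(\theta)=|j|+\theta'\cdot j+O(|\theta'|^2)$. So they are non-constant and pairwise different. Since $E$ is countable, the conditions on the anomalies exclude only countably many proper analytic subsets.

Fix $j$ and $m\in\Sigma_p$. Let $H_\nu(\alpha,b,k)$ be the homogeneous Taylor polynomials of the function $r_{j+m,j}$ in Lemma 2. For the direction $\theta$, this coefficient equals $\sum_\nu k^\nu H_\nu(\theta',\theta_d,1)$. Suppose that it vanishes identically for a set of directions of positive measure. Then each $H_\nu(\cdot,1)$ vanishes on the real sphere, and hence on the complex sphere $\theta\cdot\theta=1$. Consequently, $\rho_{j+m,j}=0$ at all small points with $\alpha\cdot\alpha+b^2=k^2\neq0$.

Take a small real $\alpha\ne0$, put $b=\mathrm i\sqrt{|\alpha|^2-k^2}$, and let $k\to0$. By (5),
$$\int_0^Rp_m(t)\,s(\alpha+j,t)\,s(\alpha+j+m,t)\,dt=0 .$$
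The integral is entire in $\alpha$, so it vanishes for all $\alpha$. Lemma 6 gives $p_m=0$, a contradiction. ∎

Call a function *unbranched* at a point $\kappa>0$ if it is meromorphic on $Q$ and extends meromorphically to a full disc around $\kappa$.

**Lemma 8.** *(a) Let $\theta$ be admissible. Let $F(k)$ be a family of bounded linear functionals on $L^2(B)$ that is unbranched at all $\kappa_l(\theta)$. If $F(\Phi_0)=0$ on $Q$, then $F(\Phi_j)=0$ on $Q$ for all $j\in\Lambda_p$.*

*(b) Let $(\theta,\eta)$ be admissible. Let $T(k)\in\mathcal L(L^2(B))$ be unbranched at all anomalies of both directions. If $\langle T\Phi_0,\Psi_0\rangle=0$ on $Q$, then $\langle T\Phi_j,\Psi_l\rangle=0$ on $Q$ for all $j,l\in\Lambda_p$.*

*Proof.* Suppose that $F(\Phi_j)=0$, and let $l=j+m\ne0$ with $m\in\Sigma_p$. Continue this identity once around $\kappa_l$. The functional returns to itself, so (7) gives
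$$\frac{2\mathrm i\beta_l\,r_{lj}}{1+2\mathrm i\beta_l\,r_{ll}}\,F(\Phi_l)=0 .$$
The factor in front is not identically zero. Hence $F(\Phi_l)=0$, and (a) follows by induction.

For (b), each $\Psi_l$ is unbranched at the anomalies of $\theta$, and each $\Phi_j$ is unbranched at those of $\eta$. Apply (a) first to $\langle T\,\cdot\,,\Psi_0\rangle$, and then, for the direction $\eta$, to $\langle T\Phi_j,\cdot\,\rangle$. ∎

### 3.2 Uniqueness from one scattering amplitude

We use the following known theorem. Let $D'\subset\mathbb R^d$ be a bounded smooth domain, and let $V_1,V_2\in L^\infty(D';\mathbb C)$ be such that the Dirichlet problems for $\Delta+V_1$ and $\Delta+V_2$ are uniquely solvable. If their Dirichlet-to-Neumann maps agree, then $V_1=V_2$. See [SU87, NSU88] for $d=3$ and [Buk08, BIY15] for $d=2$.

**Theorem 9.** *Let the layer be fully periodic and let $(\theta,\eta)$ be admissible. Let $q_1,q_2$ be defects supported in a compact subset of $\Omega_0^R$. If $A_{q_1}=A_{q_2}$ on a nonempty open interval $I\subset(0,\infty)$, then $q_1(k)=q_2(k)$ for all $k\in Q\cup(0,\infty)$.*

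*Proof.* The interval $I$ contains a subinterval free of anomalies and of points of $E$. Both amplitudes are meromorphic across it, so they agree on $Q$. The operator $T=M_{q_1}-M_{q_2}$ is unbranched at every anomaly, because no anomaly lies in $E$. By (10) and Lemma 8,
$$\langle T\Phi_j,\Psi_l\rangle=0\qquad\text{for all }j,l\in\mathbb Z^{d-1}. \tag{13}$$

Fix $k\in Q$ such that $L_\theta(k)$ and $L_\eta(k)$ are invertible. This excludes only a discrete set. Choose smooth convex domains $D\Subset D'\Subset\Omega^R_0$ such that $D$ contains the supports of both defects. We claim that every solution $\phi\in H^1(D')$ of $\Delta\phi+k^2n_p\phi=0$ lies in the $L^2(D)$-closure of the span of the $\Phi_j$.

Let $g\in L^2(D)$, extended by zero, satisfy $\langle g,\Phi_j\rangle=0$ for all $j$. Since $L_\theta(k)$ is invertible, there is $w\in X$ with
$$a(y,\bar w)=\int_Cg\,e^{\mathrm ik\theta'\cdot x'}y\qquad\text{for all }y\in X .$$
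Taking $y=L_\theta(k)^{-1}e_j$ gives $w_{-j}=0$ for all $j$. So the trace of $w$ at $x_d=R$ vanishes, and the boundary term in (2) drops out. Extend $W=e^{-\mathrm ik\theta'\cdot x'}w$ by zero for $x_d>R$. It solves
$$-\Delta W-k^2n_pW=g\qquad\text{in }(-\pi,\pi)^{d-1}\times(0,\infty).$$
The complement of $\overline D$ in this set is connected, so $W$ vanishes outside $\overline D$ by unique continuation. Integration by parts gives $\langle g,\phi\rangle=0$, and the claim follows from the Hahn–Banach theorem.

The same argument applies to the $\Psi_l$. Thus (13) implies $\langle T\phi_1,\phi_2\rangle=0$ for all solutions $\phi_1,\phi_2\in H^1(D')$ of the unperturbed equation.

For $\nu=1,2$, let $y_\nu\in H^1(D')$ solve $\Delta y_\nu+k^2(n_p+q_\nu)y_\nu=0$. Then $\phi_\nu=y_\nu-k^2G(q_\nu y_\nu)$ solves the unperturbed equation, and $M_{q_\nu}\phi_\nu=q_\nu y_\nu$. Since $M_{q_2}$ and $G$ are symmetric,
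$$0=\langle T\phi_1,\phi_2\rangle=\langle q_1y_1,\phi_2\rangle-\langle\phi_1,q_2y_2\rangle=\int_{D'}(q_1-q_2)\,y_1y_2\,dx .$$
Both Dirichlet problems in $D'$ are uniquely solvable by (1). By Green's formula, the last identity says that their Dirichlet-to-Neumann maps agree. Hence $q_1(k)=q_2(k)$, and continuity in $k$ finishes the proof. ∎

For nondispersive defects, one can dispense with the quoted theorem. Lemma 6 shows that, for bounded $f$ with compact support in $\overline{\Omega^R}$,
$$\int f\varphi_j\varphi_l\,dx=0\ \text{ for all }j,l\quad\Longrightarrow\quad\sum_{h\in\mathbb Z^{d-1}}f(x'+2\pi h,x_d)=0. \tag{14}$$
Indeed, fix $\xi,m\in\mathbb Z^{d-1}$ with $m\neq0$, and take $j=\nu m$, $l=-\nu m-\xi$. The lemma gives $\hat f(\xi,\cdot)=0$, so all Fourier coefficients of the periodization vanish. The proof of (13) did not use the size of the supports. Letting $k\to0$ there and using (6) and (12), we obtain the following.

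**Corollary 10.** *For a fully periodic layer and an admissible pair, $A_q|_I$ determines the periodization of every nondispersive defect $q$, whatever the size of its support.*

Neither the hypothesis on the layer nor the hypothesis on the directions can simply be dropped from Theorem 9. For a stratified layer in $\mathbb R^3$, a horizontal translation of $q$ perpendicular to $\theta'-\omega'$ leaves $A_q$ unchanged. If $n_p$ is even in $x'$ and $\omega'=\theta'$, then the reflection $x'\mapsto-x'$ exchanges $U_\theta$ and $U_\eta$. By the symmetry of $M_q$, the defect and its mirror image then have the same amplitude.

### 3.3 Uniqueness from intensities

The branching at a Wood anomaly is also visible in the modulus of the amplitude.

**Theorem 11.** *Let the layer be fully periodic and let $(\theta,\eta)$ be admissible. Let $q_1,q_2$ be nondispersive defects with compact support in $\Omega_0^R$. If $|A_{q_1}|=|A_{q_2}|$ on $(0,\infty)$, then $q_2=c_0q_1$ for a constant with $|c_0|=1$. If both defects are real, then $q_1=q_2$.*

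*Proof.* If $A_{q_1}$ vanishes identically, then $q_1=q_2=0$ by Theorem 9. Otherwise $q_1\ne0$, and $c=A_{q_2}/A_{q_1}$ is meromorphic on $Q$ and unimodular on the positive axis outside a countable set.

Let $\kappa$ be an anomaly of $\theta$ or $\eta$. Near $\kappa$, we have $c(k)=\gamma(z)$, where $\gamma$ is meromorphic and $z=\sqrt{k-\kappa}$. The two sides of $\kappa$ on the real axis correspond to the positive real and positive imaginary $z$-axes. Since $|\gamma|=1$ on both,
$$\gamma(z)\overline{\gamma(\bar z)}=1=\gamma(z)\overline{\gamma(-\bar z)} .$$
So $\gamma$ is even, which means that $c$ is unbranched at $\kappa$. Lemma 8 applies to $T=M_{q_2}-cM_{q_1}$ and gives
$$\langle M_{q_2}\Phi_j,\Psi_l\rangle=c\,\langle M_{q_1}\Phi_j,\Psi_l\rangle\qquad\text{for all }j,l. \tag{15}$$

By (14), there is a pair $(j_0,l_0)$ with $\int q_1\varphi_{j_0}\varphi_{l_0}\ne0$. Let $k\to0$ along the real axis, avoiding a countable set. For this pair, (15) shows that $c(k)$ has a limit $c_0$, and $|c_0|=1$. For all pairs it then gives $\int(q_2-c_0q_1)\varphi_j\varphi_l=0$. Hence $q_2=c_0q_1$ by (14).

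For real defects, it remains to exclude $c_0=-1$. In that case, (12) and (15) give
$$(1+c)\langle M_{q_1}\Phi_j,\Psi_l\rangle=2k^2\langle G(k)q_1\Phi_j,q_1\Psi_l\rangle+O(k^4).$$
The pair $(j_0,l_0)$ shows that $\mu=\lim_{k\to0}(1+c(k))/k^2$ exists. Since $|c|=1$, we have $\operatorname{Re}\mu=0$. Taking $j=l=0$, for which $\varphi_0=x_d$, we get
$$\mu\int q_1x_d^2\,dx=2\langle G(0)(q_1x_d),q_1x_d\rangle>0 .$$
The left side has real part zero, a contradiction. ∎

### 3.4 Uniqueness from partial near field measurements

With receivers on a patch, the layer need not be known or fully periodic, and the defect may extend over any finite number of cells.

**Theorem 12.** *Let $n_p^{(1)},n_p^{(2)}$ be layers with nondispersive defects $q_1,q_2$. Suppose that $n_p^{(1)}$ is not stratified and that $\theta$ is admissible for it. Let $\Gamma\subset\Gamma^R$ and $I\subset(0,\infty)$ be nonempty and open. If the two total fields for the direction $\theta$ agree on $\Gamma$ for $k\in I$, then*
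$$n_p^{(1)}=n_p^{(2)}\qquad\text{and}\qquad q_1=q_2 .$$

*Proof.* As in Theorem 9, the equality extends to $k\in Q$ away from poles. The fields are real analytic for $x_d>R_0$, so they agree on all of $\Gamma^R$.

For $k\in Q$, the scattered fields $u^s$ are square integrable on $\Gamma^R$. The difference of the background fields is $e^{\mathrm ik\theta'\cdot x'}$ times a periodic function, and it is square integrable only if it vanishes. Therefore the background fields and the scattered fields agree separately on $\Gamma^R$. In particular, $r^{(1)}_{h0}=r^{(2)}_{h0}$ for all $h\in\mathbb Z^{d-1}$.

*The layer.* Fix $m\in\Sigma_p$ for the first layer. We show by induction that the columns $j=\nu m$, $\nu\ge0$, of $r^{(1)}$ and $r^{(2)}$ agree. Suppose that column $j$ agrees, and put $l=j+m$. The anomalies do not depend on the layer, so Lemma 3 applies to both. Continue around $\kappa_l$ and divide by $\beta_lr_{lj}\not\equiv0$. By (7),
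$$\frac{r^{(1)}_{hl}}{1+2\mathrm i\beta_lr^{(1)}_{ll}}=\frac{r^{(2)}_{hl}}{1+2\mathrm i\beta_lr^{(2)}_{ll}}\qquad\text{for all }h .$$
The case $h=l$ gives $r^{(1)}_{ll}=r^{(2)}_{ll}$, and then the whole column $l$ agrees.

Now compare the entries $(\nu m+\xi,\nu m)$ in Lemma 2, divide by $k^2$, and let $k\to0$. By (5),
$$\int_0^R\big(p^{(1)}_\xi-p^{(2)}_\xi\big)(t)\,s(\nu m,t)\,s(\nu m+\xi,t)\,dt=0$$
for all $\nu\in\mathbb N$ and $\xi\in\mathbb Z^{d-1}$. Lemma 6 shows that the layers coincide.

*The defect.* Both media now have the same $G$ and the same $\Phi_j$. For $\psi\in C_c^\infty(\Gamma^R)$, and $B$ large enough, the functionals
$$F(\phi)=\int_{\Gamma^R}\psi\,G(k)(M_{q_1}-M_{q_2})\phi\,dS$$
are unbranched at all anomalies. They annihilate $\Phi_0$, because the scattered fields agree. By Lemma 8, they annihilate every $\Phi_{\nu m}$.

Put $f=q_1-q_2$ and let $k\to0$. We find that $G(0)(f\varphi_{\nu m})=0$ on $\Gamma^R$. Evaluating (11) at $\nu m+\xi$ gives
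$$\int_0^R\hat f(\xi,t)\,s(\nu m,t)\,s(\nu m+\xi,t)\,dt=0\qquad\text{for all }\nu\in\mathbb N,\ \xi\in\mathbb R^{d-1}.$$
By Lemma 6, $\hat f(\xi,\cdot)=0$ for every real $\xi$. Hence $q_1=q_2$. ∎
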